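# A short bidding proof for equitable and Pareto optimal allocation of chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freeman, Sikdar, Vaish and Xia proved that indivisible chores with additive integer costs admit an allocation that is equitable up to one chore (EQ1) and Pareto optimal (PO), and that one can be computed in pseudopolynomial time. We give a self-contained proof of about one page. Every chore goes to its lowest bidder, and while some agent violates EQ1, she raises one bid slightly. A second short argument strengthens their approximation scheme from approximate EQ1 to exact EQ1.

## 1. Introduction

There are $n$ agents and $m$ chores. Chore $j$ costs agent $i$ an integer $c_{ij}\ge 0$, and $c_i(S)=\sum_{j\in S}c_{ij}$. Put $V=\max\{1,\max_{i,j}c_{ij}\}$. In the notation of [5], $c_{ij}=-v_{i,j}$ and $V=|v_{\min}|$.

An *allocation* $A=(A_1,\dots,A_n)$ is a partition of the chores into possibly empty bundles. The *load* of agent $i$ is $c_i(A_i)$.

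- $A$ is **EQ1** if, for all agents $i,k$ with $A_i\neq\emptyset$, some $j\in A_i$ satisfies $c_i(A_i\setminus\{j\})\le c_k(A_k)$.
- $B$ *dominates* $A$ if $c_i(B_i)\le c_i(A_i)$ for all $i$, with at least one strict inequality. $A$ is **PO** if no allocation dominates it.

**Theorem 1** (Freeman, Sikdar, Vaish and Xia [5]). *An allocation that is EQ1 and PO always exists and can be computed in time polynomial in $n$, $m$ and $V$.*

### Previous proofs

The proof in [5] follows its counterpart for goods [4] in using the Fisher market method of Barman, Krishnamurthy and Vaish [1]. The algorithm rounds the costs and then alternates between two operations: transferring chores along shortest alternating paths, and lowering prices on a reachable set. The analysis has eighteen lemmas. The proof of one of them is taken from [1], as is a preprocessing step.

Garg and Murhekar [6] remove the rounding and give a more direct analysis for goods. They remark that it adapts to chores, giving EQ1 together with the stronger property of fractional Pareto optimality in pseudopolynomial time (Remark 10 of the arXiv version). This is the simplest earlier route to Theorem 1 that I know. Their method still uses alternating paths, price changes on reachable sets, and the potential argument of [1] for counting transfers.

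### What is new

The main contribution is the proof of Theorem 1 in Section 2. Its algorithm has a single operation and uses no graph, rounded instance or market equilibrium. The analysis invokes no outside result. Zero costs and empty bundles need no preprocessing or separate cases.

The same algorithm also gives a stronger approximation result. Following [5], call $A$ **$\varepsilon$-PO** if no allocation $B$ satisfies $(1+\varepsilon)c_i(B_i)\le c_i(A_i)$ for all $i$, with at least one strict inequality.

**Theorem 2.** *For every $\varepsilon\in(0,1]$, an allocation that is exactly EQ1 and is $\varepsilon$-PO can be computed in time polynomial in $n$, $m$, $\log V$ and $1/\varepsilon$.*

The corresponding theorem in the appendix of [5] guarantees EQ1 only up to a factor $1+3\varepsilon$. Theorem 2 is proved in Section 3 and is not needed for Theorem 1.

### Borrowed ideas

Small bid increments, with integrality turning approximate optimality into exact optimality, go back to Bertsekas's auction algorithm [2]. Garg and Kapoor [7] use multiplicative increments for markets. Integrality is used to obtain exact Pareto optimality in [1, 4, 5]. The notion of a violator and the monotonicity of the minimum load also appear in [5]. Section 3 chooses a maximum violator, a notion used by Mahara [8], and uses a comparison argument familiar from ascending auctions [3].

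## 2. Proof of Theorem 1

For an allocation $A$, let $\mu=\min_k c_k(A_k)$ be the minimum load. Call agent $i$ a *violator* if $A_i\ne\emptyset$ and
$$c_i(A_i\setminus\{j\})>\mu\qquad\text{for every } j\in A_i .$$
Then $A$ is EQ1 exactly when there is no violator.

### The algorithm

Let $\varepsilon=1/(2mV)$ and $q=1+\varepsilon$. Agent $i$ keeps a *markup* $x_{ij}$ for each chore $j$, initially $1$. Her *bid* for $j$ is $x_{ij}c_{ij}$. At all times, the current allocation $A$ gives each chore to its lowest bidder.

> **While there is a violator, choose any violator and multiply her smallest markup by $q$.**

Ties between bidders, and ties between an agent's markups, go to the smallest index. Thus each step changes exactly one markup. Loads and violators are always measured in the true costs.

Write $w_i=\min_j x_{ij}$. Since an agent only ever raises her smallest markup,
$$w_i\le x_{ij}\le q\,w_i\qquad\text{for all } i,j. \tag{1}$$

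If the algorithm stops, its allocation is EQ1. We show that it stops in time and that the allocation is PO.

### Termination

A step raises one bid. So either the allocation is unchanged, or the chosen agent loses one chore to another agent. She is a violator, so her load stays above $\mu$, and no other load falls. Therefore:

> $(*)$ The minimum load $\mu$ never decreases. While it stays constant, the set of agents with load $\mu$ can only shrink.

Call a maximal run of steps that begin with the same value of $\mu$ a *phase*. Whenever there is a violator, $\mu$ is an integer with $0\le\mu<mV$. So there are at most $mV$ phases.

We claim that the largest markup grows by a factor of at most $qV$ in each phase. Let $X$ be the largest markup at the start of the phase. By $(*)$, some agent $k$ has load $\mu$ at the beginning of every step of the phase. She is never chosen during the phase, so her bids remain at most $XV$.

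Any agent $i$ chosen during the phase has positive load, so she holds a chore $j$ with $c_{ij}\ge1$. She is its lowest bidder, so
$$w_i\le x_{ij}c_{ij}\le x_{kj}c_{kj}\le XV .$$
The markup she raises becomes $qw_i\le qVX$. This proves the claim.

Hence no markup ever exceeds $(qV)^{mV}$. Each step multiplies one of the $nm$ markups by $q$, and $\ln q\ge\varepsilon/2$. So the number of steps is at most
$$nm\cdot mV\log_q(qV)\;\le\; nm^2V\,(1+4mV\ln V).$$
Every markup is a power of the rational number $q$ with polynomially bounded exponent. Each step therefore takes time polynomial in $n,m,V$ in exact arithmetic.

### Pareto optimality

Consider the final markups and the final allocation $A$. For any allocation $B$, put $W(B)=\sum_i w_i\,c_i(B_i)$. Since $A$ gives every chore to a lowest bidder, (1) yields
$$W(A)\;\le\;\sum_i\sum_{j\in A_i}x_{ij}c_{ij}\;\le\;\sum_i\sum_{j\in B_i}x_{ij}c_{ij}\;\le\; q\,W(B). \tag{2}$$

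Let $w=\min_i w_i>0$. Applying (2) to the allocation that gives all chores to an agent with $w_i=w$ shows that $W(A)\le qw\,mV$.

Now suppose that $B$ dominates $A$. Costs are integers, so $W(B)\le W(A)-w$. Then (2) gives $W(A)\le qW(A)-qw$, and hence
$$qw\;\le\;\varepsilon\,W(A)\;\le\;\varepsilon\,qw\,mV\;=\;qw/2 .$$
This is a contradiction, so $A$ is PO. Theorem 1 is proved. $\blacksquare$

## 3. Proof of Theorem 2

Replacing $\varepsilon$ by $1/\lceil1/\varepsilon\rceil$ only strengthens the conclusion, so assume that $1/\varepsilon$ is an integer. Define
$$r_i(S)=c_i(S)-\max_{j\in S}c_{ij},\qquad r_i(\emptyset)=0 .$$
Adding a chore to $S$ increases the maximum by no more than it increases the sum, so $r_i$ is monotone under inclusion. Agent $i$ is a violator exactly when $r_i(A_i)>\mu$.

Run the algorithm with $q=1+\varepsilon$, **always choosing a violator with the largest $r_i(A_i)$**. The output is EQ1. It is also $\varepsilon$-PO: an allocation $B$ witnessing otherwise would have $qW(B)<W(A)$, whereas (2) holds for every $q>1$.

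Put $D=m\lceil 2+\log_qV\rceil$. We show that the number of steps is at most
$$3nD=O\!\left(nm\log(2V)/\varepsilon\right).$$
This also bounds the exponents of all markups, so it proves the theorem.

### States

Let $t_i$ count the steps in which agent $i$ has been chosen. She raises her markups in cyclic order, so
$$x_{ij}=q^{\lfloor (t_i+m-j)/m\rfloor},\qquad w_i=q^{\lfloor t_i/m\rfloor}.$$
These formulas define an allocation $A(t)$ for every *state* $t\in\mathbb Z_{\ge0}^n$, whether or not the algorithm visits it. Let $\mu(t)$ be its minimum load, and let $R(t)=\max_i r_i(A_i(t))$. The algorithm stops as soon as $R(t)\le\mu(t)$.

We use three facts. Vectors are compared coordinatewise, and $\mathbf 1$ is the all-ones vector.

**(a)** $A(t+m\mathbf 1)=A(t)$, because all bids are multiplied by $q$.

**(b)** If $t\le y$ and $t_i=y_i$, then $A_i(t)\subseteq A_i(y)$. Indeed, agent $i$ bids the same in both states, and all other bids are at least as high in $y$.

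**(c)** If agent $i$ is chosen at state $t$, then $t_i+1\le\min_k t_k+D$. To see this, take $j\in A_i(t)$ with $c_{ij}\ge1$. For every $k$,
$$w_i\le x_{ij}c_{ij}\le x_{kj}c_{kj}\le qVw_k .$$
Thus $\lfloor t_i/m\rfloor\le\lfloor t_k/m\rfloor+1+\log_qV$, and so $t_i+1\le m(\lfloor t_i/m\rfloor+1)\le t_k+D$.

By (c) and induction, any two coordinates of a visited state differ by at most $D$.

### Counting steps

If some agent is never chosen, then every counter stays at most $D$, and there are at most $nD$ steps.

Otherwise, let $u$ be the first visited state in which all counters are positive. Every earlier step began with some counter equal to $0$, so (c) gives $u\le D\mathbf 1$.

Among all states at which the algorithm takes a step, let $z$ minimize the nonnegative integer $R$. Then
$$\mu(t)\ge R(z)\qquad\text{for every state } t \text{ visited from } u \text{ onward}. \tag{3}$$
Indeed, take any agent $i$, and let $s$ be the state at which she was last chosen before $t$. She lost at most one chore in that step and has lost none since. Her load is therefore at least $r_i(A_i(s))=R(s)\ge R(z)$.

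Add an integer multiple of $m\mathbf 1$, possibly negative, to $z$ to obtain a state $y$ with $D\le\min_k y_k<D+m$. The coordinates of $y$ differ by at most $D$, so
$$u\le y\le 3D\mathbf 1 .$$
By (a), $R(y)=R(z)$.

We claim that every visited state satisfies $t\le y$. If not, consider the first step that breaks this inequality. It chooses an agent $i$ at a state $t\le y$ with $t_i=y_i$, and $t$ is $u$ or a later state. By the choice of $i$, fact (b), the monotonicity of $r_i$, and (3),
$$R(t)=r_i(A_i(t))\le r_i(A_i(y))\le R(y)=R(z)\le\mu(t).$$
The algorithm would then have stopped at $t$, a contradiction.

The number of steps is the sum of the counters, so it is at most $\sum_i y_i\le3nD$. $\blacksquare$

Taking $\varepsilon=1/(2mV)$, this choice of violator finds the exactly EQ1 and PO allocation of Theorem 1 in $O(nm^2V\log(2V))$ steps.

## References

1. S. Barman, S. K. Krishnamurthy and R. Vaish. Finding fair and efficient allocations. *Proc. ACM EC*, 2018.
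2. D. P. Bertsekas. The auction algorithm: a distributed relaxation method for the assignment problem. *Annals of Operations Research* 14 (1988), 105–123.
3. G. Demange, D. Gale and M. Sotomayor. Multi-item auctions. *Journal of Political Economy* 94 (1986), 863–872.
4. R. Freeman, S. Sikdar, R. Vaish and L. Xia. Equitable allocations of indivisible goods. *Proc. IJCAI*, 2019. arXiv:1905.10656.
5. R. Freeman, S. Sikdar, R. Vaish and L. Xia. Equitable allocations of indivisible chores. *Proc. AAMAS*, 2020. arXiv:2002.11504.
6. J. Garg and A. Murhekar. Computing Pareto-optimal and almost envy-free allocations of indivisible goods. *Journal of Artificial Intelligence Research*, 2024. arXiv:2204.14229.
7. R. Garg and S. Kapoor. Auction algorithms for market equilibrium. *Mathematics of Operations Research* 31 (2006), 714–729.
8. R. Mahara. A polynomial-time algorithm for fair and efficient allocation with a fixed number of agents. arXiv:2411.01810.
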